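# Hessian Tracking Methods for Optimal Control of Spin Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Goodwin's Newton-GRAPE method converges quadratically, but it factorises a dense Hessian at every iteration and has no bound on the work needed from a distant initial guess. Here the fidelity Hessian is shown to be bounded and Lipschitz in the *trace norm*. The constant is logarithmic in the number of control amplitudes and independent of the drift, the relaxation and the size of the spin system. After a set-up phase, a low-rank model of the Hessian can therefore follow a Newton method at the average cost of polylogarithmically many gradients per iteration.

From any initial guess, the resulting method finds a second-order stationary pulse with gradient norm at most $\varepsilon$ at the cost of $\tilde O(\varepsilon^{-13/9})$ gradients. The best earlier dimension-free bound is $\tilde O(\varepsilon^{-5/3})$, which is optimal for general functions with three Lipschitz derivatives. Quadratic convergence is retained, including at minima with a singular Hessian.

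## § 1 Introduction

> *"Now, here, you see, it takes all the running you can do, to keep in the same place."*
> – Lewis Carroll, *Through the Looking-Glass*

Newton-GRAPE [1, 2] adds an exact Hessian to gradient ascent pulse engineering (GRAPE) [3], aiming for Newton convergence at the price of a gradient method. With $K$ control channels and $N$ time slices there are $n=KN$ variables. The Hessian has $n^2$ entries, and regularising it takes $O(n^3)$ operations. This paper shows that most of this matrix is never needed, and that the part which is needed changes slowly.

***Example of a fidelity Hessian.*** Consider taking a single spin on resonance from $\hat L_x$ to $\hat L_y$ with $x$ and $y$ controls. At the zero pulse, the only second-order contribution is a $y$-pulse followed by an $x$-pulse. In the units of § 2, and in the limit of fine slices, the Hessian is

$$\frac12\begin{pmatrix}0&V\\V^{T}&0\end{pmatrix},\qquad (Vh)(t)=\int_0^th(s)\,ds .$$

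Its eigenvalues are $\pm1/((2j-1)\pi)$ for $j\ge1$. None is zero, but only $O(1/\delta)$ of them exceed $\delta$ in modulus. Up to a logarithm, this decay will be proved for every pulse, and also for the *change* in the Hessian between two pulses.

### § 1.1 Outline

§ 2 sets out the control problem. § 3 proves the trace-norm bounds and uses them to track the Hessian. § 4 builds a regularised Newton method on the tracked matrix, and § 5 proves its global and local rates.

### § 1.2 Newton methods in optimal control

Goodwin and Vinding [4] reduced the number of propagations in a Hessian calculation to $O(N)$, while still forming the dense matrix. Riccati recursions give a Newton step in $O(N)$ stages [5], but carry dense matrices of the size of the state space. Krylov-Newton methods [6] avoid both, with an inner iteration count that depends on the conditioning.

At an optimum, the Hessian of a transition probability has a rank bounded in terms of the system dimension [7]. For open systems, He et al. [8] bounded the fidelity derivatives and obtained stationary pulses in $\tilde O(\varepsilon^{-7/4})$ gradient queries.

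### § 1.3 Gradient counts in numerical optimisation

Cubic regularised Newton needs $O(\varepsilon^{-3/2})$ full Hessians [9]. With gradients only and a Lipschitz third derivative, $\tilde O(\varepsilon^{-5/3})$ queries suffice [10], and this exponent is sharp [11, 12].

Liu et al. [13] also reach $\tilde O(\varepsilon^{-5/3})$, assuming a Hessian that is bounded in trace norm and Lipschitz in spectral norm. Their low-rank approximations are the closest precedent for § 3. Reusing old Hessians gives $\tilde O(n+n^{1/3}\varepsilon^{-3/2})$ gradients [14, 15], and the use of an approximate Hessian to precondition the inner iterations appears in [14].

Third-order methods need $O(\varepsilon^{-4/3})$ iterations [16]. Nesterov [17], for convex functions, and He and Zhang [18], for nonconvex ones, exploit third-order smoothness using only gradients and Hessians. The iteration count below is therefore not claimed as new. The contributions are the trace-norm bounds and the gradient counts that follow from them.

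| Method | Cost in gradients |
|---|---|
| Newton-GRAPE [1, 4] | no global bound given |
| Accelerated gradients for quantum control [8] | $\tilde O(\varepsilon^{-7/4})$ |
| Best dimension-free methods [10, 13] | $\tilde O(\varepsilon^{-5/3})$ |
| Reused Hessians [14, 15] | $\tilde O(n+n^{1/3}\varepsilon^{-3/2})$ |
| **Theorem 1** | $\tilde O(\varepsilon^{-13/9})$ |

## § 2 Optimal Control Theory

### § 2.1 Bilinear systems

The state and the fidelity are given by

$$\dot\rho=\Big(\mathcal L_0+\sum_{k=1}^Kc_k(t)\mathcal L_k\Big)\rho,\qquad \mathcal J=\mathrm{Re}\langle\sigma|\rho(T)\rangle .$$

Two finite-dimensional settings are treated.

- **(A)** The vectors $\rho_0$ and $\sigma$ have norm at most one, and $\mathcal L_0+\mathcal L_0^\dagger\preceq0$. For $k\ge1$, $\mathcal L_k$ is anti-Hermitian and $\lambda_k=\|\mathcal L_k\|$.
- **(B)** $\rho_0$ is a density matrix and $\mathcal L_0$ is any Lindblad generator. The observable $\sigma$ has spectral norm at most one, and $\langle\sigma|\rho\rangle=\mathrm{Tr}(\sigma\rho)$. For $k\ge1$, $\mathcal L_k=-\mathrm i[\hat{\mathcal H}_k,\cdot\,]$ and $\lambda_k=2\|\hat{\mathcal H}_k\|$.

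Setting (A) is the Liouville-space formulation of [1], with dissipative relaxation. It includes gate fidelities, by taking the normalised propagator as the state. It includes modulus-square fidelities, by tensoring the system with its complex conjugate. It also includes averages over offsets, power levels or orientations, by taking a weighted direct sum.

### § 2.2 Piecewise constant controls

Put $\Lambda^2=\sum_k\lambda_k^2$, $G_k=\mathcal L_k/\Lambda$ and $\bar\lambda_k=\lambda_k/\Lambda$, and rescale time to $[0,1]$. The controls are constant on $N$ equal slices. The variable $x\in\mathbb R^n$ lists the amplitudes multiplied by $\Lambda T/\sqrt N$.

A direction $h\in\mathbb R^n$ is identified with the step function $h(t)\in\mathbb R^K$ whose values are $\sqrt N$ times its entries. Then $\int_0^1|h(t)|^2dt=\|h\|^2$, and $h$ changes the generator by $G_h(t)=\sum_kh_k(t)G_k$.

The function to be minimised is

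$$f(x)=1-\mathcal J(x)+\tfrac12x^TRx\ \ge0 ,$$

where $R\succeq0$ is known. This covers the norm-square and smoothing penalties of [1]. Write $A(x)=-\nabla^2\mathcal J(x)$ and $\Delta=\max\{1,f(x_0)\}$, where $x_0$ is the initial guess.

For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_1$ is the trace norm, the sum of the singular values. With $p$ the allowed failure probability, $\tilde O$ hides powers of the logarithms of $n$, $1/\varepsilon$, $\Delta$, $1/p$ and $2+\|R\|$. Arithmetic is taken to be exact.

### § 2.3 Fidelity derivatives

Let $U(t,s)$ be the propagator of the current pulse. It is a contraction, in the Euclidean norm in (A) and in the trace norm in (B). In the same norm, $\|G_h(t)\|\le|h(t)|$.

By the Dyson series, $D^j\mathcal J[h_1,\dots,h_j]$ is the sum, over all orderings of the $h_i$, of

$$\mathrm{Re}\int_{t_1<\dots<t_j}\langle\sigma|U(1,t_j)G_{h_j}(t_j)\cdots U(t_2,t_1)G_{h_1}(t_1)U(t_1,0)|\rho_0\rangle\,dt .$$

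The ordered simplices tile the unit cube, so

$$|D^j\mathcal J[h_1,\dots,h_j]|\le\prod_i\int_0^1|h_i(t)|\,dt\le\prod_i\|h_i\|. \tag{1}$$

An **evaluation** means one value of $f$, one gradient, or one Hessian-vector product. Each costs at most a constant multiple of a GRAPE gradient.

For the last of these, replace each slice generator $\mathcal G$ by the auxiliary matrix $\left(\begin{smallmatrix}\mathcal G&G_h\\0&\mathcal G\end{smallmatrix}\right)$ [1, 19]. Then $D\mathcal J[h]$ is a GRAPE functional of the doubled system, and its gradient is exactly $\nabla^2\mathcal J\,h$. This is the usual construction of Hessian products [20].

## § 3 Hessian Calculations

### § 3.1 Hessian structure

An $n\times n$ matrix of spectral norm one can have trace norm $n$. Time ordering and the contractive dynamics reduce this to a logarithm.

**Proposition 1.** *Let $\ell=\lceil\log_2n\rceil+2$. In both settings, and for all pulses $x$ and $y$,*

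$$\|A(x)\|_1\le\ell,\qquad \|A(x)-A(y)\|_1\le\ell\,\|x-y\|. \tag{2}$$

*Proof.* The Hessian of $\mathcal J$ is the compression to step functions of $Z+Z^T$. Here $Z$ is the integral operator whose kernel vanishes for $s>t$ and otherwise equals

$$Z_{kl}(t,s)=\mathrm{Re}\langle\sigma|U(1,t)G_kU(t,s)G_l|\rho(s)\rangle,\qquad |Z_{kl}|\le\bar\lambda_k\bar\lambda_l .$$

*Factorisation at an intermediate time.* Fix $\tau$. For $s<\tau<t$, the kernel is an inner product in a real Hilbert space that depends only on $\tau$:

$$Z_{kl}(t,s)=\big(\alpha_k(t),\beta_l(s)\big),\qquad \|\alpha_k(t)\|\le\bar\lambda_k,\quad\|\beta_l(s)\|\le\bar\lambda_l. \tag{3}$$

In (A), take $\alpha_k(t)=[U(1,t)G_kU(t,\tau)]^\dagger\sigma$ and $\beta_l(s)=U(\tau,s)G_l\rho(s)$.

In (B), give the Hermitian matrices the inner product $(X,Y)=\mathrm{Re}\,\mathrm{Tr}(\rho(\tau)XY)$, modulo null vectors. The same $\alpha_k(t)$ has spectral norm at most $\bar\lambda_k$, so it also satisfies this bound in the new norm. For Hermitian $X$, put $X'=U(\tau,s)^\dagger X$. The Cauchy-Schwarz inequality, followed by Kadison's inequality $X'^2\preceq U(\tau,s)^\dagger(X^2)$, gives

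$$|\mathrm{Tr}(X'\,G_l\rho(s))|\le\bar\lambda_l\,\mathrm{Tr}(\rho(s)X'^2)^{1/2}\le\bar\lambda_l\,(X,X)^{1/2}.$$

The vector $\beta_l(s)$ representing this linear functional of $X$ satisfies (3).

*Dyadic splitting.* The next step is the classical splitting of a triangular matrix [21]. Let $m=\lceil\log_2n\rceil$. For a dyadic interval $I$, let $I_-$ and $I_+$ be its earlier and later halves. The triangle $s<t$ consists of the squares $I_+\times I_-$ with $|I|=1,\tfrac12,\dots,2^{1-m}$, together with a remainder of area $2^{-m-1}$.

Apply (3) at the midpoint of $I$. Since $\sum_k\bar\lambda_k^2=1$, the part of $Z$ on $I_+\times I_-$ is a product of two operators of Hilbert-Schmidt norm at most $\sqrt{|I|/2}$. Its trace norm is thus at most $|I|/2$, and each of the $m$ levels contributes at most $1/2$. Compression does not increase these norms.

The remainder has Hilbert-Schmidt norm at most $2^{-(m+1)/2}$. Its $n\times n$ compression therefore has trace norm at most $\sqrt n\,2^{-(m+1)/2}\le2^{-1/2}$. Adding $Z^T$ gives $\|A(x)\|_1\le m+\sqrt2\le\ell$.

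*Lipschitz bound.* Take a real matrix $W$ with $\|W\|\le1$ and a unit vector $h$, and put $\psi(z)=\mathrm{Tr}(WA(x+zh))$. By (1), every derivative of $\psi$ is bounded by $n$ on the real axis. Hence $\psi$ extends to an entire function with $|\psi(z)|\le ne^{|z|}$. The first part of the proof gives $|\psi|\le\ell$ on the real axis.

Bernstein's inequality [22, Theorem 11.1.2] states that an entire function of exponential type at most one, bounded by $\ell$ on the real axis, has its derivative bounded by $\ell$ there. Integrating $\psi'$ and taking the supremum over $W$ proves the second bound. ∎

### § 3.2 Hessian sketches

A matrix of small trace norm can be approximated from a few products with random vectors. The approximation is called a *sketch*.

**Lemma 2.** *Let $E$ be symmetric with $\|E\|_1\le b$, and put $k=\lceil74b/\eta+\ln(6/q)\rceil+4$. Using at most $4k$ products with $E$, one can form a symmetric $\hat E$ of rank at most $2k$ such that $\|E-\hat E\|\le\eta$ with probability at least $1-q$.*

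*Proof.* If $2k\ge n$, form $E$ exactly. Otherwise let $\Pi$ project onto the range of $E\Omega$, where $\Omega$ is an $n\times2k$ standard Gaussian matrix.

Let $\varsigma_j$ be the singular values of $E$. By [23, Corollary 10.9], with rank and oversampling both equal to $k$,

$$\|(I-\Pi)E\|\le(1+17\sqrt2)\,\varsigma_{k+1}+\frac{8\sqrt{2k}}{k+1}\Big(\sum_{j>k}\varsigma_j^2\Big)^{1/2}$$

except with probability at most $6e^{-k}$. Since $\varsigma_{k+1}\le b/k$ and $\sum_{j>k}\varsigma_j^2\le b^2/k$, the right side is at most $37b/k$. The matrix $\hat E=\Pi E\Pi$ has at most twice this error. ∎

### § 3.3 Sketch recycling

Suppose that successive iterates satisfy $\|x_{i+1}-x_i\|\le r\le1$, and that the Hessian is wanted to accuracy $\delta\le1$. A new sketch costs about $1/\delta$ evaluations. By (2), a sketch of the change over one step costs only about $r/\delta$.

Errors are kept from accumulating by a binary schedule, of the kind used in [24] to follow the trace of a changing matrix. Let $m=\lceil\log_2(1/r)\rceil$. Every sketch uses fresh random vectors and the tolerance $\eta=\delta/(m+1)$.

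1. If $2^m$ divides $i$, including $i=0$, let $B_i$ be a sketch of $A(x_i)$, with $b=\ell$.
2. Otherwise let $\nu$ be the largest power of two dividing $i$. Let $B_i$ be $B_{i-\nu}$ plus a sketch of $A(x_i)-A(x_{i-\nu})$, with $b=\ell r\nu$.

**Lemma 3.** *If no sketch has failed, then $\|B_i-A(x_i)\|\le\delta$. Up to logarithms, including those of $1/r$ and $1/q$, the rank of $B_i$ is $O(1/\delta)$ and the total cost of $B_0,\dots,B_i$ is $O\big(1/\delta+i(1+r/\delta)\big)$ evaluations.*

*Proof.* Proposition 1 justifies the values of $b$. Passing from $i$ to $i-\nu$ removes one of the lowest $m$ binary digits. So $B_i$ is a sum of at most $m+1$ sketches, whose exact counterparts telescope to $A(x_i)$. This gives the error bound. The values of $b$ in this sum total at most $\ell+\ell r2^m\le3\ell$, which gives the rank.

Each $\nu<2^m$ occurs at most $i/\nu$ times up to step $i$. The values of $b$ over all sketches therefore total at most

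$$\ell(1+i2^{-m})+m\ell ri\le\ell\big(1+(m+1)ri\big).$$

A product with a difference of Hessians costs two evaluations, so Lemma 2 gives the cost. ∎

## § 4 Hessian Regularisation

The tracked matrix serves as a preconditioner, while the steps themselves use exact Hessian products. Choose a gradient tolerance $\varepsilon$ and a curvature tolerance $\mu$ with $40\varepsilon^{2/3}\le\mu\le1$, and put

$$a=\frac{\varepsilon}{40\sqrt\mu},\qquad\theta=10^4a,\qquad r=\frac{\theta}{\sqrt\mu}=\frac{250\varepsilon}{\mu},\qquad\delta=\max\big\{\mu,(\varepsilon^2/\mu)^{1/3}\big\}. \tag{4}$$

Since $40^{3/2}>250$, these choices give $\theta\le\mu$, $r\le1$ and $r^4\le\theta^2$.

Throughout this section $x$ is the current iterate, $H=\nabla^2f(x)$ and $\mathcal T=D^3f(x)$. The matrix $B$ satisfies $\|B-A(x)\|\le\delta$.

### § 4.1 Hessian conditioning

The first task is to detect negative curvature.

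**Lemma 4.** *There is a test, costing $O(\sqrt{\delta/\mu}\,\log(2n/q))$ evaluations, that either passes or returns a unit vector $v$ with $v^THv<-\mu/2$. If $H$ has an eigenvalue below $-\mu$, it passes with probability at most $q$. When $v$ is returned, one of the points $x\pm rv$ lowers $f$ by at least $\theta^2/5$.*

*Proof.* If $B+R$ has an eigenvalue below $-2\delta$, return its eigenvector. Otherwise put $P=B+R+3\delta I$. Then

$$P\succeq\delta I,\qquad H+2\delta I\preceq P\preceq H+4\delta I. \tag{5}$$

The matrix $Y=I-P^{-1/2}(H+\tfrac\mu2I)P^{-1/2}$ is positive definite. Suppose that a unit vector $w$ has $w^THw<-\mu$. Then $w^TPw\le4\delta$, so the largest eigenvalue of $Y$ exceeds $1+\mu/(8\delta)$.

After $k$ Lanczos steps from a uniformly random start, the largest Ritz value has relative error above $\eta$ with probability at most $1.648\sqrt n\,e^{-\sqrt\eta(2k-1)}$ [25, Theorem 4.2]. Take $\eta=\mu/(16\delta)$, and choose $k$ so that this probability is at most $q$.

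If a Ritz value exceeds one, multiply its vector by $P^{-1/2}$, normalise, and return the result as $v$. Otherwise pass. Since $(1-\eta)(1+2\eta)>1$, the probability claim follows.

Finally, the odd Taylor terms cancel in the mean of $f(x\pm rv)$. By (1), this mean is at most $f(x)-\mu r^2/4+r^4/24\le f(x)-\theta^2/5$. ∎

Suppose from now on that the test has passed and that $H\succeq-\mu I$. Define

$$M=H+2\mu I\succeq\mu I,\qquad\|h\|_M^2=h^TMh,\qquad\|g\|_*^2=g^TM^{-1}g .$$

By (5), $M\preceq P\preceq(5\delta/\mu)M$. Conjugate gradients preconditioned by $P$ therefore takes $O(\sqrt{\delta/\mu})$ evaluations to find, for any $g$, a vector $d$ with

$$\|Md+g\|_*\le0.1\|g\|_* . \tag{6}$$

Such a $d$ satisfies

$$0.9\|g\|_*\le\|d\|_M\le1.1\|g\|_*,\qquad -g^Td\ge\tfrac9{11}\|g\|_*\|d\|_M\ge0.74\|d\|_M^2 . \tag{7}$$

### § 4.2 Line search subproblem

To **probe a vector** $h$ is to evaluate $f$ at $x\pm h$ and $x\pm h/2$. The probe *succeeds* if one of these values is at most $f(x)-a^2/3$.

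To **probe a set** of vectors, discard any zero vector and rescale the others to $M$-length $\theta$. Then probe $(v_1\pm v_2\pm v_3)/3$ for all choices of $v_1,v_2,v_3$ from the rescaled set, with repetition allowed. A set of three vectors costs $O(1)$ evaluations.

A failed search still gives information, because it bounds the odd derivatives.

**Lemma 5.** *Let $\|h\|_M\le\vartheta$, where $a\le\vartheta\le\theta$. If the probe of $h$ fails, then*

$$|\nabla f(x)^Th|\le3\vartheta^2,\qquad|\mathcal T[h,h,h]|\le24\vartheta^2 .$$

*If every probe of a set fails, then any three of its members satisfy*

$$|\mathcal T[v_1,v_2,v_3]|\le\frac{108}\theta\|v_1\|_M\|v_2\|_M\|v_3\|_M. \tag{8}$$

*Proof.* Put $o(s)=s\nabla f(x)^Th+s^3\mathcal T[h,h,h]/6$. We have $h^THh\le\vartheta^2$ and $\|h\|^4\le\vartheta^4/\mu^2\le\vartheta^2$. For $s\in\{\tfrac12,1\}$, failure of the probe and (1) give

$$-\tfrac13\vartheta^2<f(x\pm sh)-f(x)\le\pm o(s)+\tfrac12\vartheta^2+\tfrac1{24}\vartheta^2 .$$

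Hence $|o(s)|\le\vartheta^2$. The first two claims follow from

$$3\nabla f(x)^Th=8o(\tfrac12)-o(1),\qquad\mathcal T[h,h,h]=8\big(o(1)-2o(\tfrac12)\big).$$

For vectors of $M$-length $\theta$, use the polarisation identity

$$24\,\mathcal T[v_1,v_2,v_3]=\sum_{e,e'=\pm1}ee'\,\mathcal T\big[(v_1+ev_2+e'v_3)^{\otimes3}\big].$$

Each of the four terms has modulus at most $27\cdot24\,\theta^2$. Rescaling gives (8). ∎

### § 4.3 Algorithm

Put $\varphi(y)=f(y)+\mu\|y-x\|^2$, whose Hessian at $x$ is $M$. Starting from $y_0=x$, write $g_j=\nabla\varphi(y_j)$ and let $d_j$ satisfy (6) with $g=g_j$.

Iteration $i$, at $x=x_i$, proceeds as follows.

1. Update $B=B_i$ as in § 3.3.
2. Run the test of Lemma 4. If it returns $v$, take the better of $x\pm rv$ as $x_{i+1}$ and end the iteration.
3. If $\|\nabla f(x)\|\le\varepsilon$, stop and output $x$.
4. Calculate $d_0$. If $\|d_0\|_M>5a$, probe $a\,d_0/\|d_0\|_M$, take the best point found as $x_{i+1}$, and end the iteration.
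5. Otherwise, for $j=0,1,\dots$:
   - Set $y_{j+1}=y_j+d_j$, and calculate $g_{j+1}$ and $d_{j+1}$.
   - Probe the set $\{y_j-x,\ d_j,\ d_{j+1}\}$. If a probe succeeds, take its best point as $x_{i+1}$ and end the iteration.
   - If $\|g_{j+1}\|\le\varepsilon/2$, take $x_{i+1}=y_{j+1}$ and end the iteration.

## § 5 Convergence Analysis

### § 5.1 A single iteration

**Lemma 6.** *Under the assumptions of § 4.1, steps 4 and 5 cost $\tilde O(\sqrt{\delta/\mu})$ evaluations and give $\|x_{i+1}-x\|\le r$. At least one of the following holds:*

- *$f(x_{i+1})\le f(x)-a^2/3$;*
- *$f(x_{i+1})\le f(x)$ and $\|\nabla f(x_{i+1})\|\le\varepsilon$.*

*Proof.* Every probed point is within $M$-distance $\theta$ of $x$, and so within Euclidean distance $r$. In step 4, (7) shows that the probed vector $h$ has $|\nabla f(x)^Th|>3.7a^2$. By Lemma 5 with $\vartheta=a$, this probe succeeds.

Now consider step 5, and suppose that all probes up to and including round $j$ have failed. Assume inductively that $\|g_k\|_*\le3^{-k}\|g_0\|_*$ for $k\le j$. By (7), $\|g_0\|_*\le5a/0.9$, so

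$$\sum_{k\le j}\|d_k\|_M\le1.1\cdot\tfrac32\cdot\frac{5a}{0.9}<10a. \tag{9}$$

For $0\le s\le1$, put $z=y_j-x+sd_j$. By (1),

$$\nabla^2\varphi(x+z)=M+\mathcal T[z,\cdot,\cdot]+E,\qquad\|E\|\le\tfrac12\|z\|^2\le50a^2/\mu .$$

Let $w$ be $d_j$ or $d_{j+1}$. Apply (8) separately to the two parts $y_j-x$ and $sd_j$ of $z$, and use (9). This gives

$$\big|w^T(\nabla^2\varphi(x+z)-M)d_j\big|\le\Big(\frac{1080a}{\theta}+\frac{50a^2}{\mu^2}\Big)\|w\|_M\|d_j\|_M\le0.11\|w\|_M\|d_j\|_M. \tag{10}$$

The next gradient is

$$g_{j+1}=(g_j+Md_j)+\int_0^1\big(\nabla^2\varphi(y_j+sd_j)-M\big)d_j\,ds .$$

Take its inner product with $-d_{j+1}$ and use (6), (7) and (10):

$$\tfrac9{11}\|g_{j+1}\|_*\le(0.1+0.11\cdot1.1)\|g_j\|_* .$$

Thus $\|g_{j+1}\|_*\le\frac13\|g_j\|_*$, which closes the induction. Taking $w=d_j$ in (10) also gives

$$\varphi(y_{j+1})-\varphi(y_j)\le(-0.74+0.555)\|d_j\|_M^2\le0 .$$

Since $\|M\|\le3+\|R\|$ and $\|g_j\|\le6a\,3^{-j}\|M\|^{1/2}$, the loop ends within $O(\log((3+\|R\|)/\mu))$ rounds.

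If it ends at $y=y_{j+1}$, then $f(y)\le\varphi(y)\le\varphi(x)=f(x)$. By (9), $\|y-x\|\le10a/\sqrt\mu\le r$. Finally,

$$\|\nabla f(y)\|\le\varepsilon/2+2\mu\|y-x\|\le\varepsilon/2+20a\sqrt\mu=\varepsilon .\qquad∎$$

### § 5.2 Convergence from an arbitrary initial guess

**Theorem 1.** *Consider any control problem of § 2 and any initial guess $x_0$. Let $40\varepsilon^{2/3}\le\mu\le1$ and $0<p<1$. With probability at least $1-p$, the algorithm outputs a pulse $x$ with*

$$f(x)\le f(x_0),\qquad\|\nabla f(x)\|\le\varepsilon,\qquad\nabla^2f(x)\succeq-\mu I$$

*within $i_*=\lceil9600\Delta\mu/\varepsilon^2\rceil+2$ iterations. Its first $i$ iterations cost*

$$\tilde O\Big(\frac1\delta+i\,\big(1+(\varepsilon/\mu^2)^{1/3}\big)\Big) \tag{11}$$

*evaluations. In particular, for $\varepsilon\le1/1600$:*

- *With $\mu=40\sqrt\varepsilon$, there are $O(\Delta\varepsilon^{-3/2})$ iterations. After a set-up cost of $\tilde O(\varepsilon^{-1/2})$, each costs $\tilde O(1)$ evaluations on average.*
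- *With $\mu=40\varepsilon^{2/3}$, the whole optimisation costs $\tilde O(\Delta\,\varepsilon^{-13/9})$ evaluations.*

*Proof.* Use $q=p/(2i_*)$ in Lemmas 2 and 4. Each iteration makes one sketch and one test, with fresh randomness. Conditional on the past, each fails with probability at most $q$. With probability at least $1-p$, none fails in the first $i_*$ iterations.

On this event, Lemmas 3, 4 and 6 apply inductively. Every step has length at most $r$, every $B_i$ has error at most $\delta$, and $f$ never increases. The output conditions follow from steps 2 and 3.

Since $f\ge0$, at most $3\Delta/a^2=4800\Delta\mu/\varepsilon^2$ iterations lower $f$ by $a^2/3$ or more. Any other completed step ends at a point with gradient norm at most $\varepsilon$. The following iteration then either stops or lowers $f$ by $\theta^2/5\ge a^2/3$. This gives the bound $i_*$.

By Lemmas 3, 4 and 6, the cost is $\tilde O\big(1/\delta+i(1+r/\delta+\sqrt{\delta/\mu})\big)$. The choice of $\delta$ in (4) gives

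$$r/\delta\le250(\varepsilon/\mu^2)^{1/3},\qquad\sqrt{\delta/\mu}=\max\{1,(\varepsilon/\mu^2)^{1/3}\},$$

which proves (11). For $\mu=40\varepsilon^{2/3}$, there are $O(\Delta\varepsilon^{-4/3})$ iterations of average cost $\tilde O(\varepsilon^{-1/9})$, and $1/\delta=O(\varepsilon^{-4/9})$. ∎

The lower bounds of [11, 12] are not contradicted, because they concern general smooth functions, which need not satisfy (2).

The linear algebra outside the evaluations never involves the spin system. When $R$ is a multiple of the identity, keeping $B_i$ in factored form limits this work to $\tilde O(n/\delta^2)$ operations per iteration. The linear dependence on $n$ replaces the cubic cost of regularising a dense Hessian.

### § 5.3 Quadratic convergence

Without a penalty, optimal pulses commonly form a manifold, on which the Hessian is singular. An eigenvalue shift proportional to the gradient norm is known to deal with this [26]. Conjugate gradients for the resulting two-cluster spectrum is studied in [27]. Proposition 1 lowers the cost of these steps.

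**Theorem 2.** *Let $0<\gamma\le1$, and let $\mathcal S$ be a closed set of stationary points of $f$ at which the Hessian has its spectrum in $\{0\}\cup[\gamma,\infty)$. Write $s_i=\|\nabla f(z_i)\|/\gamma$. Suppose that $s_0\le\gamma/20$, and that $\mathrm{dist}(z,\mathcal S)\le\|\nabla f(z)\|/\gamma$ whenever $\|z-z_0\|\le5s_0$.*

*While $s_i>0$, put $z_{i+1}=z_i+d$, where*

$$\big\|(\nabla^2f(z_i)+2s_iI)d+\nabla f(z_i)\big\|\le s_i^2 .$$

*Then $s_{i+1}\le10s_i^2/\gamma$, and $z_i$ converges to a point of $\mathcal S$. One sketch, costing $O(\ell\gamma^{-1/3}+\log(1/p))$ evaluations, ensures with probability at least $1-p$ that every step can be found in $O\big(\gamma^{-1/3}\log^2((3+\|R\|)/s_i)\big)$ evaluations.*

For a suitable $\gamma$, the hypotheses hold close to any nondegenerate minimum. They also hold close to any manifold of minima whose Hessian is positive definite in the normal directions.

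*Proof.* Drop the index $i$, and put $g=\nabla f(z)$, $H=\nabla^2f(z)$ and $M=H+2sI$. Let $e$ be the displacement of $z$ from a nearest point of $\mathcal S$, so that $\|e\|\le s$.

By (1), the spectrum of $M$ lies in $[s,3s]\cup[\gamma,\infty)$, and $\|g-He\|\le s^2/2$. Since $\|M^{-1}H\|\le1$ and $\|M^{-1}\|\le1/s$,

$$\|d\|\le\tfrac52s,\qquad\|\nabla f(z+d)\|\le s^2+2s\|d\|+\tfrac12\|d\|^2\le10s^2 .$$

By induction, $s$ at least halves at each step, and the total distance travelled is at most $5s_0\le\gamma/4$. This proves the convergence claims.

For the cost, put $\delta'=\gamma^{1/3}$. Let $B$ be a sketch of $A(z_0)$ with error at most $\delta'/2$, and put $P=B+R+2\delta'I$. At every iterate $\|B+R-H\|\le3\delta'/4$, and so

$$M+\delta'I\preceq P\preceq3(M+\delta'I).$$

By the Courant-Fischer theorem, the spectrum of $P^{-1}M$ lies in

$$\Big[\frac{s}{6\delta'},\frac{3s}{\delta'}\Big]\cup\Big[\frac{\gamma}{6\delta'},1\Big].$$

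The polynomial $(1-\delta'\xi/(3s))^k$ has modulus at most $(17/18)^k$ on the first interval, and at most $(\delta'/s)^k$ on the second. Multiply it by the Chebyshev polynomial of degree $k'$ for the second interval, normalised to one at $\xi=0$. That factor has modulus at most one on $[0,1]$, and at most $2\exp(-2k'\sqrt{\gamma/(6\delta')})$ on the second interval.

The product is at most $\eta$ on the whole spectrum for some $k=O(\log(1/\eta))$ and $k'=O(\gamma^{-1/3}k\log(\delta'/s))$. Preconditioned conjugate gradients therefore reaches relative $M$-norm error $\eta$ within $k+k'$ steps. The choice $\eta=s^{3/2}(3+\|R\|)^{-1/2}$ gives a residual of at most $s^2$. ∎

The factor $\gamma^{-1/3}$ replaces the $\gamma^{-1/2}$ of the standard conjugate gradient bound. It equals the optimal dependence found in [13] for quadratic functions of bounded trace norm.

## § 6 Summary

The GRAPE Hessian was shown to be bounded and Lipschitz in the trace norm, for closed systems, relaxing systems and ensembles. This allows Newton iterations at a polylogarithmic average cost in gradients. With a smaller eigenvalue shift, it lowers the worst-case cost of a stationary pulse from $\tilde O(\varepsilon^{-5/3})$ to $\tilde O(\varepsilon^{-13/9})$ gradients. Terminal convergence remains quadratic.

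These are worst-case guarantees of second-order stationarity, and they do not promise a global optimum. Hard amplitude bounds and phase-only controls are not covered. The constants have not been optimised, and no simulations were performed. Whether the exponent $13/9$ is optimal remains open.
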